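\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
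\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Nesting maps of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group over an algebraically closed field and
let $P \subsetneq P' \subsetneq G$ be parabolic subgroups. A nesting map is a
section of the projection $G/P \to G/P'$. We find all algebraic nesting maps,
for every $G$ and in every characteristic. There are none if $G$ is
exceptional, as conjectured by Mu\~noz, Occhetta and Sol\'a Conde. We also
determine when a continuous section exists over $\bbC$, and when an algebraic
section exists if $P$ and $P'$ are allowed to be non-reduced.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field and let $G$ be a simple, simply
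connected algebraic group over $F$. Fix a Borel subgroup $B$ and number the
nodes of the Dynkin diagram $\Delta$ as in~\cite{bourbaki}. For a set $I$ of
nodes, let $P_I \supset B$ be the reduced parabolic subgroup whose Levi factor
has diagram $\Delta \setminus I$, and put $X_I = G/P_I$. If $I$ and $J$ are
disjoint and non-empty, a {\em nesting map of type $(\Delta, I, J)$} is a
section of the projection
\[ \pi \colon X_{I \cup J} \lra X_I \, . \]
We omit the braces around a single node, and consider types up to isomorphism
of diagrams. For $i<j$, a nesting map of type $(\rA_{n-1}, i, j)$ amounts to a
map $f \colon \Gr(i, F^n) \to \Gr(j, F^n)$ with $l \subset f(l)$ for all $l$.
The algebraic maps of this kind were classified by De Concini and
Reichstein~\cite{dcr}. Over $\bbC$ their theorem was extended by Mu\~noz,
Occhetta and Sol\'a Conde~\cite[Theorem 1.1]{mos}.

\begin{thm} \label{thm.mos}
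If $F = \bbC$ and $\Delta$ is classical, then the type of an algebraic nesting
map is one of
\begin{equation} \label{e.list}
(\rA_{2m-1}, 1, 2m-1), \ m \ge 2; \qquad (\rD_n, n, n-1), \ n \ge 4; \qquad
(\rB_3, 1, 3).
\end{equation}
\end{thm}

These three types occur over every $F$; cf.~\cite{dcr, mos}.

\begin{example} \label{ex.A}
A non-degenerate alternating form on $F^{2m}$ gives the nesting map
$l \mapsto l^{\perp}$, of type $(\rA_{2m-1}, 1, 2m-1)$. \qed
\end{example}

\begin{example} \label{ex.D}
Let $\Delta = \rD_n$, and let $\kappa$ be the invariant quadratic form on
$V = F^{2n}$. A point $x \in X_n$ is a maximal totally singular subspace
$\cS_x \subset V$ from one of the two families, and the fiber of
$X_{\{n-1, n\}}$ over $x$ consists of the hyperplanes of $\cS_x$. If
$\kappa(v) \ne 0$, then $v \notin \cS_x = \cS_x^{\perp}$. Hence
$x \mapsto \cS_x \cap v^{\perp}$ is a nesting map of type $(\rD_n, n, n-1)$.
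\qed
\end{example}

\begin{example} \label{ex.B}
Let $\Delta = \rB_3$, and let $V$ be the $8$-dimensional spin representation,
with its quadratic form $\kappa$. Then $X_1$ is a $5$-dimensional quadric,
$X_3$ is the quadric $\kappa = 0$ in $\bbP(V)$, and $X_{\{1,3\}}$ is the
variety $\bbP(\cS)$ of lines in the fibers of the spinor bundle
$\cS \subset V \otimes \cO_{X_1}$. This bundle has rank $4$, its fibers are
totally singular, and it carries a non-degenerate alternating form with values
in $\cO(-1)$, coming from $\mathrm{Spin}_5 = \mathrm{Sp}_4$. If
$\kappa(v) \ne 0$, we obtain a nesting map of type $(\rB_3, 1, 3)$ by sending
$x$ to the line in $\cS_x$ that is orthogonal, for this alternating form, to
$\cS_x \cap v^{\perp}$. \qed
\end{example}

\begin{example} \label{ex.cont}
Let $F = \bbC$. Examples~\ref{ex.A} and~\ref{ex.D} select a hyperplane in
$\bbC^{2m}/l$ and in $\cS_x$, respectively. Passing to its orthogonal
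complement for a Hermitian metric, we obtain {\em continuous} nesting maps of
types $(\rA_{2m-1}, 1, 2)$ and $(\rD_n, n, 1)$. \qed
\end{example}

Our first result removes both hypotheses of Theorem~\ref{thm.mos}. The second
is its topological counterpart.

\begin{thm} \label{thm.alg}
For every $\Delta$ and every $F$, the algebraic nesting maps are exactly those
of Examples~\ref{ex.A}, \ref{ex.D} and~\ref{ex.B}, up to isomorphism of
diagrams.
\end{thm}

\begin{thm} \label{thm.cont}
Let $F = \bbC$. A continuous nesting map of type $(\Delta, I, J)$ exists if and
only if this type is in the list~\eqref{e.list} or is one of
\[ (\rA_{2m-1}, 1, 2), \ m \ge 2; \qquad (\rD_n, n, 1), \ n \ge 5. \]
In particular, there is none if $\Delta$ is exceptional.
\end{thm}

(The type $(\rD_4, 4, 1)$ belongs to~\eqref{e.list} by triality.)

If $\Char(F) = p > 0$, one can ask for more. The varieties $X_I$ are defined
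over $\bbF_p$, so they have a Frobenius endomorphism $\Fr_q$ for each power $q$
of $p$. We call a morphism $s \colon X_I \to X_{I \cup J}$ {\em $q$-nesting} if
$\pi \circ s = \Fr_q$. In any characteristic, a $1$-nesting map will mean an
algebraic nesting map.

\begin{example} \label{ex.tango}
Let $p = 2$. The polar form of $\kappa(y) = y_1 y_4 + y_2 y_5 + y_3 y_6$ is a
non-degenerate alternating form on $F^6$. Let $Q \subset \bbP(F^6 \oplus F)$ be
the smooth quadric $\kappa(y) + z^2 = 0$, and map $\bbP^5$ to $Q$ by
$y \mapsto (y_1^2 : \dots : y_6^2 : \kappa(y))$. A nesting map of type
$(\rB_3, 1, 3)$ assigns to this point a totally singular $3$-dimensional
subspace containing it. This subspace projects isomorphically onto a Lagrangian
subspace $M_y \subset F^6$, and
\[ \Fr_2(y) \subset M_y \subset \Fr_2(y)^{\perp} \, . \]
We obtain $2$-nesting maps of types
\begin{equation} \label{e.list2}
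(\rC_3, 1, 3), \qquad (\rA_5, 1, 3), \qquad (\rA_5, 1, \{3, 5\}).
\end{equation}
Up to a twist, the spaces $M_y/\Fr_2(y)$ form Tango's rank $2$ bundle on
$\bbP^5$; see~\cite{tango, faenzi}. \qed
\end{example}

\begin{thm} \label{thm.frob}
A $q$-nesting map of type $(\Delta, I, J)$ exists if and only if either this
type is in the list~\eqref{e.list}, or $q$ is even and the type is in the
list~\eqref{e.list2}.
\end{thm}

\begin{cor} \label{cor.tangent}
The bundle $\Fr_q^* T(\bbP_F^{n-1})$ has an algebraic subbundle of rank
$1 \le r \le n-2$ if and only if either $n$ is even and $r = n-2$, or $q$ is
even, $n = 6$ and $r = 2$.
\end{cor}

Theorem~\ref{thm.frob} also settles the case of non-reduced stabilizers. To
state the result, we recall the classification of parabolic subgroup schemes,
due to Wenzel~\cite{wenzel} for $p \ge 5$ and to Maccan~\cite{maccan1, maccan2}
in general. We only need it for classical $G$. For an integer $e \ge 0$, let
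$\xi_e \colon G \to G^{(e)}$ be the $e$th power of the Frobenius isogeny. If
$p = 2$ and $\Delta = \rB_n$ or $\rC_n$, we also allow half-integers $e$; then
$\xi_e$ is $\xi_{e - 1/2}$ followed by the special isogeny that exchanges
$\rB_n$ and $\rC_n$. If $P \supset B$ is a subgroup scheme with
$P_{\rm red} = P_K$, and $P(k)$ is the subgroup scheme generated by $P$ and
$P_k$, then
\begin{equation} \label{e.wenzel}
P = \bigcap_{k \in K} P(k) \, , \qquad P(k) = \Ker(\xi_{e_k}) \cdot P_k
\end{equation}
for uniquely determined numbers $e_k$.

\begin{thm} \label{thm.nonred}
Let $p > 0$, let $\Delta$ be arbitrary, and let
$B \subset P \subsetneq P' \subsetneq G$ be subgroup schemes. Write
$P'_{\rm red} = P_I$ and $P_{\rm red} = P_{I \cup J}$, with
$I \cap J = \emptyset$. Then $G/P \to G/P'$ has a section if and only if the
following conditions hold.

\smallskip
(a) The type $(\Delta, I, J)$ is in the list~\eqref{e.list}, or $p = 2$ and it
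is in the list~\eqref{e.list2}. In particular, $I$ is a single node $i$.

\smallskip
(b) $P' = P(i)$.

\smallskip
(c) $e_j \ge e_i$ for every $j \in J$, with strict inequality if $j = 3$ and
$G/P' \simeq \bbP^5$.
\end{thm}

For Grassmannians, Theorem~\ref{thm.alg} is \cite[Theorems 1.4 and 1.5]{dcr}.
For classical groups over $\bbC$ it is due to Mu\~noz, Occhetta and Sol\'a
Conde~\cite{mos}, including the description of the maps. They also treated
$\rG_2$, and conjectured that there are no algebraic nesting maps for $\rF_4$,
$\rE_6$, $\rE_7$ and $\rE_8$; see~\cite[Section 1]{mos}. Theorem~\ref{thm.alg}
proves this conjecture. In type $\rA$, Theorem~\ref{thm.cont} is due to Glover,
Homer and Stong~\cite{ghs} and to Stong~\cite{stong}. Theorem~\ref{thm.frob}
for the types $(\rA_{n-1}, 1, j)$ overlaps with Tango's results~\cite{tango} on
morphisms $\bbP^{n-1} \to \Gr(j, F^n)$. Note that Theorems~\ref{thm.cont},
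\ref{thm.frob} and~\ref{thm.nonred} concern existence only; we do not list the
individual maps in these settings.

All four theorems rest on Proposition~\ref{prop.key}, which shows that a
nesting map forces the common zeros of the Weyl group invariants of low degree
to lie on finitely many rational hyperplanes. To apply it to an exceptional
group one needs only the degrees of the invariants, and no explicit relations
in the cohomology ring.

\section{The hyperplane condition}

We first fix notation for the cohomology of $X_I$. Let $W$ be the Weyl group,
let $\Lambda$ be the $\bbQ$-span of the fundamental weights $\omega_k$, and put
$\ft = \Hom_{\bbQ}(\Lambda, \bbC)$. We view $\Sym(\Lambda)$ as a ring of
functions on $\ft$. Let $W_I \subset W$ be generated by the simple reflections
at the nodes {\em outside} $I$. Let $H$ be the quotient of $\Sym(\Lambda)$ by
the ideal generated by the homogeneous $W$-invariants of positive degree, and
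let $H_I \subset H$ be the image of $\Sym(\Lambda)^{W_I}$.

Then $H_I$ is the rational Chow ring of $X_I$; if $F = \bbC$, it is also the
rational cohomology ring, with the degrees halved. The map $\pi^*$ is the
inclusion $H_I \subset H_{I \cup J}$. See~\cite{bgg, demazure}. The degree one
part of $H_I$ has basis $\omega_i$, $i \in I$, and we choose signs so that
$\omega_i$ is the ample generator of the Picard group of $X_i$. For classical
$\Delta$ we use the usual coordinates $x_1, x_2, \dots$ on $\ft$. Thus
$x_1, \dots, x_j$ are the Chern roots of the dual of the tautological bundle of
rank $j$.

A {\em retraction} is a homomorphism of graded $\bbQ$-algebras
$\rho \colon H_{I \cup J} \to H_I$ that is the identity on $H_I$. A continuous
nesting map $s$ gives the retraction $\rho = s^*$. Since $\Fr_q^*$ multiplies
classes of degree $d$ by $q^d$, a $q$-nesting map $s$ gives the retraction that
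equals $q^{-d} s^*$ in degree $d$.

For an integer $c$, let $Z_c \subset \ft$ be the set of common zeros of the
homogeneous $W$-invariants of degrees $1, \dots, c$. As
in~\cite[Section 2]{dcr}, we shall exploit the fact that only the relations of
low degree matter.

\begin{prop} \label{prop.key}
Let $\rho \colon H_{I \cup J} \to H_I$ be a retraction and let $j \in J$. Let
$\Delta_*$ be the connected component of $\Delta \setminus I$ containing $j$,
with Weyl group $W_*$ and Coxeter number $c$. Then
$\lambda = \omega_j - \rho(\omega_j)$ is a non-zero element of $\Lambda$, and
for every $v \in Z_c$ there is a $w \in W_*$ such that $\lambda(wv) = 0$.
\end{prop}

\begin{proof}
We have $\lambda \ne 0$ because $\rho(\omega_j)$ is a combination of the
$\omega_i$, $i \in I$.

Let $U \subset \Lambda$ be the span of the simple roots in $\Delta_*$, and let
$W_*' \subset W_*$ be the Weyl group of $\Delta_* \setminus \{j\}$. By
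Chevalley's theorem,
\[ R = \Sym(U)^{W_*} \quad \text{and} \quad R' = \Sym(U)^{W_*'} \]
are polynomial rings on homogeneous generators, and the generators of $R$ have
degree $\le c$. The simple reflections outside $I \cup \Delta_*$ act trivially
on $U$. Hence $R$ is fixed by $W_I$, and $R'$ is fixed by $W_{I \cup J}$. Since
$R'$ is a polynomial ring, the composition $R' \to H_{I \cup J} \to H_I$ lifts
to a graded homomorphism
\[ \phi \colon R' \lra \Sym(\Lambda)^{W_I} \, . \]

Fix $v \in Z_c$. If $f$ is one of the generators of $R$, then $\phi(f) - f$ is
homogeneous of degree $\le c$ and maps to $0$ in $H$, so it vanishes at $v$.
Therefore
\begin{equation} \label{e.agree}
\phi(f)(v) = f(v) \quad \text{for all } f \in R.
\end{equation}
As $\Sym(U)$ is integral over $R'$, the homomorphism $R' \to \bbC$,
$f \mapsto \phi(f)(v)$, is evaluation at some $v' \in \Hom_{\bbQ}(U, \bbC)$.
The invariants of a finite group separate its orbits, so~\eqref{e.agree} shows
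that $v' = (wv)|_U$ for some $w \in W_*$. That is,
\begin{equation} \label{e.agree2}
\phi(f)(v) = f(wv) \quad \text{for all } f \in R'.
\end{equation}

Let $\mu$ be the orthogonal projection of $\omega_j$ to $U$. Then $\mu \in R'$.
Moreover, $\omega_j - \mu$ is orthogonal to every simple root outside $I$, so
it lies in $H_I$ and is fixed by $\rho$. Thus $\lambda = \mu - \phi(\mu)$.
Since $\phi(\mu)$ is fixed by $W_* \subset W_I$, formula~\eqref{e.agree2} gives
$\lambda(wv) = \mu(wv) - \phi(\mu)(v) = 0$.
\end{proof}

\section{Reduction to projective spaces, quadrics and spinor varieties}

\begin{prop} \label{prop.red}
Suppose there is a retraction $\rho \colon H_{I \cup J} \to H_I$. Then, up to
isomorphism of diagrams, one of the following holds.

\smallskip
(a) $\Delta = \rA_n$, $\rB_n$ or $\rC_n$, where $n \ge 2$, and $I = \{1\}$.

\smallskip
(b) $(\Delta, I, J) = (\rD_n, 1, n)$, where $n \ge 4$.

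\smallskip
(c) $\Delta = \rD_n$, where $n \ge 5$, $I = \{n\}$ and $J \subset \{1, n-1\}$.
Moreover, $\rho(\omega_1) = 0$ if $1 \in J$, and
$\rho(\omega_{n-1}) = \omega_n$ if $n-1 \in J$.
\end{prop}

For the classical groups we shall need the following lemma.

\begin{lem} \label{lem.irr}
Let $\epsilon = 1$ or $2$, and let $1 \le m \le N-2$. The cone
\[ Z = \{ x \in \bbC^N \mid x_1^{\epsilon d} + \dots + x_N^{\epsilon d} = 0
\text{ for } d = 1, \dots, m \} \]
is irreducible. It spans the hyperplane $\sum x_k = 0$ if $\epsilon = 1$, and
it spans $\bbC^N$ if $\epsilon = 2$.
\end{lem}

\begin{proof}
Let $0 \ne x \in Z$. Let $y_1, \dots, y_r$ be the distinct non-zero numbers
among the $x_k^{\epsilon}$, occurring with multiplicities $n_1, \dots, n_r$.
Then $\sum_k n_k y_k^d = 0$ for $d = 1, \dots, m$, and the Vandermonde
determinant shows that $r > m$. It follows, again by Vandermonde, that the
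Jacobian matrix $(\epsilon d \, x_k^{\epsilon d - 1})$ has rank $m$ at $x$. So
$Z$ is the cone over a smooth complete intersection of positive dimension in
$\bbP^{N-1}$, which is connected and hence irreducible. The span of $Z$ is
non-zero and stable under permutations of the coordinates, and also under sign
changes if $\epsilon = 2$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.red}]
Choose $j \in J$, and let $\Delta_*$, $W_*$, $c$ and $\lambda$ be as in
Proposition~\ref{prop.key}. Note that $\Delta_* \ne \Delta$ and $c \ge 2$.

Suppose that $v \in \ft$ is an eigenvector of some $\sigma \in W$, whose
eigenvalue $\zeta$ is a primitive $d$th root of unity. For a homogeneous
invariant $f$ we have $f(v) = f(\sigma v) = \zeta^{\deg f} f(v)$. So $f(v) = 0$
unless $d$ divides $\deg f$. Note also that
$\Lambda_v = \{ \mu \in \Lambda \mid \mu(v) = 0 \}$ is a proper $\sigma$-stable
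subspace of $\Lambda$. We write $\Phi_d$ for the $d$th cyclotomic polynomial.

\smallskip
{\em Types $\rG_2$, $\rF_4$, $\rE_6$, $\rE_8$.} Here $c$ is at most $2$, $6$,
$8$, $18$, respectively. Put $d = 6$, $12$, $9$, $30$. In each case some
$\sigma \in W$ has characteristic polynomial $\Phi_d$. For $\rG_2$, $\rF_4$ and
$\rE_8$ take a Coxeter element. For $\rE_6$, the number $9$ is the degree of a
basic invariant, so some $\sigma$ has a primitive $9$th root of unity as an
eigenvalue~\cite[Theorem 3.4]{springer}, and $\deg \Phi_9 = 6$.

Let $v$ be an eigenvector of $\sigma$. Since $d > c$, we have $v \in Z_c$.
Since $\Phi_d$ is irreducible over $\bbQ$, we have $\Lambda_v = 0$. This
contradicts Proposition~\ref{prop.key}.

\smallskip
{\em Type $\rE_7$.} Here $c \le 12$. The stabilizer $W(\rE_6)$ of $\omega_7$
contains an element with characteristic polynomial $(t-1)\Phi_9(t)$, and the
stabilizer $W(\rA_6)$ of $\omega_2$ contains one with characteristic polynomial
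$(t-1)\Phi_7(t)$. Let $v$ and $v'$ be eigenvectors of these two elements, with
eigenvalues $\ne 1$. All invariants of $W$ have even degree, and no positive
even number $\le 12$ is divisible by $7$ or $9$. Hence $v, v' \in Z_c$.

The space $\Lambda_v$ contains $\omega_7$, and so equals $\bbQ \omega_7$, by
the irreducibility of $\Phi_9$. Likewise $\Lambda_{v'} = \bbQ \omega_2$. By
Proposition~\ref{prop.key}, the stabilizer of $\lambda$ in $W$ is conjugate
both to $W(\rE_6)$ and to $W(\rA_6)$. This is absurd.

\smallskip
{\em Type $\rA_n$.} If $c \le n-1$, then $Z_c$ is irreducible and spans $\ft$,
by Lemma~\ref{lem.irr} with $N = n+1$. So it is not contained in a finite union
of hyperplanes, contrary to Proposition~\ref{prop.key}. Hence $c = n$ and
$\Delta_* = \rA_{n-1}$, that is, $I$ is an end node.

\smallskip
{\em Types $\rB_n$ and $\rC_n$.} If $c < 2n-2$, we obtain the same
contradiction from Lemma~\ref{lem.irr} with $\epsilon = 2$, $N = n$ and
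$m = \lfloor c/2 \rfloor$. Hence $c \ge 2n-2$. For $n \ge 3$ this forces
$\Delta_* = \{2, \dots, n\}$. For $n = 2$ we may assume $I = \{1\}$, after
interchanging $\rB_2$ and $\rC_2$ if necessary.

\smallskip
{\em Type $\rD_n$, with $c < 2n-4$.} The basic invariants are
$x_1 \cdots x_n$ and the power sums of degrees $2, 4, \dots, 2n-2$. By
Lemma~\ref{lem.irr} with $N = n-1$, the set $Z_c \cap \{x_k = 0\}$ is
irreducible and spans the hyperplane $x_k = 0$. Proposition~\ref{prop.key} now
shows that every $x_k$ is proportional to a $W_*$-conjugate of $\lambda$.

In particular, $W_*$ is transitive on the lines $\bbQ x_k$. So $\Delta_*$
contains $1, \dots, n-2$ and one of $n-1$, $n$, and we may assume $I = \{n\}$.
Then $c = n$, whence $n \ge 5$. Furthermore, $\lambda$ is a multiple of some
$x_k$, and is fixed by the group
$W_{\{j, n\}} = \mathfrak{S}_j \times \mathfrak{S}_{n-j}$. Hence
$(j, k) = (1, 1)$ or $(n-1, n)$. Since $\rho(\lambda) = 0$, $x_1 = \omega_1$
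and $x_n = \omega_n - \omega_{n-1}$, we are in case (c).

\smallskip
{\em Type $\rD_n$, with $c \ge 2n-4$.} Then $I = \{1\}$, up to triality if
$n = 4$, and $X_1$ is a quadric of dimension $2n-2$. The ring $H_I$ is
generated by $x_1$ and $y = x_2 \cdots x_n$. We have $y \ne 0$ in $H_I$.
Indeed, at a point where $x_1^2, \dots, x_n^2$ are the distinct $n$th roots of
unity, all homogeneous invariants of degrees $1, \dots, n-1$ vanish, but $y$
does not. Since $x_1 y = 0$ and $x_1^n \ne 0$ in $H_I$, it follows that $y$ is
not a multiple of $x_1^{n-1}$.

Suppose that $J$ contains some $k \le n-2$, or that it contains both $n-1$ and
$n$; in the latter case put $k = n-1$. Then $x_2 \cdots x_k$ and
$x_{k+1} \cdots x_n$ lie in $H_{I \cup J}$. Both have degree $< n-1$, so $\rho$
sends them to multiples of powers of $x_1$. Thus $y = \rho(y)$ is a multiple of
$x_1^{n-1}$, a contradiction. So $J = \{n-1\}$ or $\{n\}$, and we are in case
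(b).
\end{proof}

Case (b) can be reduced further to case (a).

\begin{lem} \label{lem.restrict}
A continuous nesting map (respectively, a $q$-nesting map) of type
$(\rD_n, 1, n)$ induces one of type $(\rB_{n-1}, 1, n-1)$.
\end{lem}

\begin{proof}
The given map assigns to each point $x$ of the quadric
$X_1 \subset \bbP(F^{2n})$ a totally singular $n$-dimensional subspace $M_x$
containing $x$ (respectively, $\Fr_q(x)$). Choose a hyperplane
$V' \subset F^{2n}$, defined over the prime field, that cuts out a smooth
quadric $Q'$ on $X_1$. No $M_x$ lies in $V'$, so $M_x \cap V'$ has constant
dimension $n-1$. The required map is $x \mapsto M_x \cap V'$, for $x \in Q'$.
\end{proof}

\section{The Schur inequalities}

For a polynomial $a(t) = \sum a_k t^k$ and a partition
$\mu = (\mu_1, \dots, \mu_d)$, put
\[ S_{\mu}(a) = \det (a_{\mu_k - k + l})_{1 \le k, l \le d} \, . \]
Let $\cE$ be a globally generated vector bundle on a smooth projective variety
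$X$ over $F$. If the total Chern class of $\cE$ is $a(h)$ for an ample class
$h$, then $S_{\mu}(a) \ge 0$ whenever $|\mu| \le \dim X$;
see~\cite[Example 12.1.7]{fulton}. These inequalities are unaffected when $h$
is replaced by $qh$, which makes them suitable for $q$-nesting maps.

The next proposition follows the analysis of Chern polynomials in~\cite{tango}
and, more closely, the lemmas on nef bundles in~\cite[Section 2]{mos}. We
include a proof of the numerical form that we need.

\begin{prop} \label{prop.schur}
Let $a, b \in \bbQ[t]$ have constant term $1$ and satisfy
\[ a(-t)\, b(t) = 1 - t^N, \qquad 2 \le \deg a \le N-1. \]
Suppose $S_{\mu}(a) \ge 0$ and $S_{\mu}(b) \ge 0$ whenever $|\mu| \le N-1$.
Then $N$ is even, and either $\deg a = N-1$ and $a_1 = 1$, or $N = 6$ and
$a(t) = 1 + 2t + 2t^2 + t^3$.
\end{prop}

\begin{proof}
Put $r = \deg a$. Up to sign, $a(-t)$ is a product of distinct cyclotomic
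polynomials. Hence the $a_k$ are integers and $t^r a(1/t) = \pm a(t)$. Since
$a_k = S_{(k)}(a) \ge 0$, we get $a_k = a_{r-k}$. The inequalities
$S_{(k,1)}(a) = a_1 a_k - a_{k+1} \ge 0$, together with $a_r = 1$, show that
$a_0, \dots, a_r$ are all positive. Next,
$S_{(k,k)}(a) = a_k^2 - a_{k-1} a_{k+1} \ge 0$ for $2k \le r$, and by symmetry
for all $0 < k < r$. A positive, symmetric, log-concave sequence is
non-decreasing up to its middle. So
\begin{equation} \label{e.unimodal}
a_k \ge a_1 \quad \text{for } 0 < k < r.
\end{equation}
The same arguments apply to $b$, which has degree $N - r$.

If $N$ were odd, then $a(1) b(-1) = 2$, although $a(1) \ge r + 1 \ge 3$. So $N$
is even. Comparing coefficients gives $a_1 = b_1$ and $a_2 + b_2 = a_1^2$. If
$r = N-1$, then $b(t) = 1 + t$ and $a_1 = 1$.

Now let $r \le N-2$. Then $a_2, b_2 \ge 1$, so $a_1 = b_1 \ge 2$.
By~\eqref{e.unimodal},
\begin{equation} \label{e.values}
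a(1) \ge 2r \quad \text{and} \quad b(1) \ge 2(N-r).
\end{equation}
Setting $t = 1$ in the given identity and in its derivative, we find
$a(-1) = 0$ and $a'(-1) b(1) = N$. Hence $b(1) \le N$. As $N$ is even, the
identity is symmetric in $a$ and $b$, so also $a(1) \le N$. Therefore $N = 2r$
and equality holds in~\eqref{e.values}. This means that
\[ a(t) = 1 + 2t + \dots + 2t^{r-1} + t^r = (1+t)(1 + t + \dots + t^{r-1}). \]
Since $a$ has no multiple roots, $r$ is odd. If $r \ge 5$, then the partition
$(r-2, 2, 2)$ has size $r + 2 \le N-1$, and
\[ S_{(r-2,2,2)}(a) =
\det \begin{pmatrix} 2 & 2 & 1 \\ 2 & 2 & 2 \\ 1 & 2 & 2 \end{pmatrix} = -2, \]
a contradiction. So $r = 3$.
\end{proof}

\section{Proof of Theorem~\ref{thm.frob} and Corollary~\ref{cor.tangent}}
\label{sect.frob}

Suppose that $I = \{1\}$, and that either $\Delta = \rA_{N-1}$, or
$\Delta = \rB_n$ and $N = 2n$. Then $X_1$ is a projective space or a quadric of
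dimension $N-1$, and $H_I = \bbQ[h]/(h^N)$, where $h = x_1$ is the hyperplane
class. Given a retraction $\rho$ and $j \in J$, define $u \in \bbQ[t]$, of
degree $\le j-1$, by
\[ u(h) = \rho \bigl( (1 + x_2) \cdots (1 + x_j) \bigr). \]

\begin{lem} \label{lem.factor}
We have $\deg u = j-1$, and there is a $g \in \bbQ[t]$ such that
\begin{align}
u(-t)\, g(t) &= 1 + t + \dots + t^{N-1} && \text{if } \Delta = \rA_{N-1},
\label{e.facA} \\
u(-t)\, u(t)\, g(t) &= 1 + t^2 + \dots + t^{2n-2} && \text{if } \Delta = \rB_n.
\label{e.facB}
\end{align}
\end{lem}

\begin{proof}
In type $\rA$, apply $\rho$ to the relation $\prod_k (1 - x_k) = 1$, and write
$g(h) = \rho(\prod_{k > j} (1 - x_k))$ with $\deg g \le N-j$. In type $\rB$,
apply $\rho$ to $\prod_k (1 - x_k^2) = 1$, and write
$g(h) = \rho(\prod_{k > j} (1 - x_k^2))$ with $\deg g \le 2(n-j)$. This proves
the identities modulo $t^N$. Their left hand sides have degree at most $N-1$
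and $2n-2$, respectively. So they hold in $\bbQ[t]$, and all the bounds on the
degrees are attained.
\end{proof}

We now prove Theorem~\ref{thm.frob}. The maps of
Examples~\ref{ex.A}--\ref{ex.B} and~\ref{ex.tango}, composed with Frobenius
endomorphisms, give $q$-nesting maps of all the listed types. Conversely, let
$s$ be a $q$-nesting map, $\rho$ the associated retraction, and $j \in J$. We
go through the cases of Proposition~\ref{prop.red}.

\smallskip
{\em Case (a), types $\rA$ and $\rB$.} By Lemma~\ref{lem.factor}, the
polynomial $a(t) = (1+t) u(t)$ has degree $j$, and $a(-t) b(t) = 1 - t^N$ for
some $b \in \bbQ[t]$. Let $\cM$ be the pull-back under $s$ of the tautological
bundle of rank $j$. It is a subbundle of a trivial bundle $\mathcal{V}$, and
contains $\Fr_q^* \cO(-1) = \cO(-q)$. The bundles $\cM^*$ and $\mathcal{V}/\cM$
are globally generated, with total Chern classes $a(qh)$ and $b(qh)$. So
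Proposition~\ref{prop.schur} applies.

If $\Delta = \rB_n$, then $j \le n < N-1$, and we conclude that $n = j = 3$.

If $\Delta = \rA_{N-1}$, then $N$ is even, and either $j = N-1$ or
$(N, j) = (6, 3)$. In the latter case $u(t) = 1 + t + t^2$, so the rank $2$
bundle $(\cM/\cO(-q))^*$ has $c_1 = q$ and $c_2 = q^2$. By the Riemann--Roch
theorem, its restriction to $\bbP^3$ has Euler characteristic
\[ \frac{c_1^3 + 11 c_1}{6} + c_1^2 - 2c_2 + 2 - \frac{c_1 c_2}{2} \, . \]
The first term is an integer. Hence $c_1 c_2 = q^3$ is even, and so is $q$.

\smallskip
{\em Case (a), type $\rC_n$.} Forgetting the alternating form, we obtain a
$q$-nesting map of type $(\rA_{2n-1}, 1, j)$ with $j \le n < 2n-1$. Hence
$n = j = 3$ and $q$ is even.

\smallskip
{\em Case (b).} Lemma~\ref{lem.restrict} and case (a) show that $n = 4$. By
triality, $(\rD_4, 1, 4)$ is isomorphic to $(\rD_4, 4, 3)$.

\smallskip
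{\em Case (c).} If $1 \in J$, then $s^* \omega_1 = 0$, so the morphism
$X_n \to X_1$ induced by $s$ is constant. As $\Fr_q$ is surjective, its value
is a line contained in all the spaces $\cS_x$. There is no such line, so
$J = \{n-1\}$. This proves Theorem~\ref{thm.frob}. \qed

\smallskip
By the Euler sequence, $\Fr_q^* T(\bbP^{n-1})$ is a twist of
$\cO^{\oplus n}/\Fr_q^* \cO(-1)$. Its subbundles of rank $r$ therefore
correspond to the $q$-nesting maps of type $(\rA_{n-1}, 1, r+1)$, as
in~\cite[Lemma 5.1]{dcr}. Corollary~\ref{cor.tangent} follows. \qed

\section{Proof of Theorem~\ref{thm.alg}}

Let $s$ be an algebraic nesting map. By Theorem~\ref{thm.frob} with $q = 1$,
its type $(\Delta, i, j)$ is in the list~\eqref{e.list}.

\begin{lem} \label{lem.degree}
$s^* \omega_j = \omega_i$.
\end{lem}

\begin{proof}
We use the notation of Section~\ref{sect.frob} and the values of $a_1$ given by
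Proposition~\ref{prop.schur}. In type $\rA$ we have
$s^* \omega_j = c_1(\cM^*) = h$, and in type $\rB_3$ we have
$2 s^* \omega_3 = c_1(\cM^*) = 2h$. For $\rD_n$ with $n \ge 5$, see
Proposition~\ref{prop.red}(c). For $\rD_4$ we may take the type to be
$(\rD_4, 1, 4)$, so that $2 s^* \omega_4 = c_1(\cM^*)$, where $\cM$ has rank
$4$. On the quadric $Q'$ of Lemma~\ref{lem.restrict}, $\cM$ is an extension of
the trivial line bundle by the rank $3$ bundle of a nesting map of type
$(\rB_3, 1, 3)$. Hence $c_1(\cM^*) = 2h$.
\end{proof}

In type $\rA$, the map $s$ is as in Example~\ref{ex.A},
by~\cite[Theorem 1.5(b)]{dcr}.

In the other two cases $s$ is determined by a subbundle $\cS' \subset \cS$ of
corank $1$, and we claim that $\cS/\cS'$ is trivial. In type $\rD_n$ its first
Chern class is $s^*(\omega_{n-1} - \omega_n)$, which is $0$ by
Lemma~\ref{lem.degree}. In type $\rB_3$, the map $s$ is a line subbundle
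$\cL \subset \cS$, and $\cS'$ is its orthogonal complement for the alternating
form. Thus $\cS/\cS' \simeq \cL^*(-1)$, and $\cL^* \simeq \cO(1)$ by
Lemma~\ref{lem.degree}. This proves the claim.

So $\cS'$ is the kernel of a nowhere vanishing section of $\cS^*$. Let
$Q \subset \bbP(V)$ be the quadric $\kappa = 0$. In both cases the natural map
$\bbP(\cS) \to Q$ is a projection of flag varieties. Hence
\[ H^0(X_i, \cS^*) = H^0(\bbP(\cS), \cO(1)) = H^0(Q, \cO(1)) = V^* \, . \]
It follows that $\cS'_x = \cS_x \cap v^{\perp}$ for a fixed $v \in V$. As the
section does not vanish, $v$ lies in none of the spaces
$\cS_x^{\perp} = \cS_x$. These spaces cover the cone over $Q$, so
$\kappa(v) \ne 0$. Thus $s$ is as in Example~\ref{ex.D} or~\ref{ex.B}. \qed

\section{Proof of Theorem~\ref{thm.cont}}

The listed types occur, by Examples~\ref{ex.A}--\ref{ex.cont}. For the converse
we use two known results on projective spaces.

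\smallskip
(i) If there is a continuous nesting map of type $(\rA_{N-1}, 1, j)$, then $N$
is even and $j = 2$ or $N-1$; see~\cite{ghs} or~\cite[Theorem 1.5(a)]{dcr}.

\smallskip
(ii) Let $\cE$ be a topological complex vector bundle of rank
$1 \le r \le m-2$ on $\bbP_{\bbC}^m$. If its Chern polynomial has $r$ distinct
roots, all on the unit circle, then these roots belong to $\{1, -1\}$;
see~\cite[Proposition 3.1]{dcr}.

\begin{lem} \label{lem.quadric}
If there is a continuous nesting map of type $(\rB_n, 1, j)$, then $n = j = 3$.
\end{lem}

\begin{proof}
Let $\cM$ be the pull-back of the tautological bundle of rank $j$ to the
quadric $X_1$. Then $\cE = (\cM/\cO(-1))^*$ has rank $r = j-1$ and total Chern
class $u(h)$, where $u$ satisfies~\eqref{e.facB}. So $u \in \bbZ[t]$ has
leading coefficient $\pm 1$, and its roots are $r$ distinct non-real roots of
unity. In particular, $r$ is even, and $2 \le r \le n-1$.

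If $r \le n-3$, then the restriction of $\cE$ to a linear subspace
$\bbP^{n-1} \subset X_1$ contradicts (ii).

If $r = n-2$, then $n \ge 4$ is even and $\deg g = 2$. The irreducible factor
$\Phi_{2n}$ of the right hand side of~\eqref{e.facB} has degree $> 2$, so it
divides $u(t)$ or $u(-t)$. Since $4$ divides $2n$, it is an even polynomial,
and therefore divides both. But the right hand side of~\eqref{e.facB} has no
multiple roots.

So $r = n-1$, $n$ is odd, and $g = 1$. Suppose $n \ge 5$, and let $\ell$ be a
prime factor of $n-2$. Then $\ell$ is odd, so
$H^*(X_1, \bbF_{\ell}) = \bbF_{\ell}[h]/(h^{2n})$. The formula $c(\cE) = u(h)$
holds in this ring, because the integral cohomology of $X_1$ is torsion-free.
Write $u(t) = \prod_{k=1}^r (1 + z_k t)$. By~\eqref{e.facB}, the numbers
$\pm z_k$ are the $2n$th roots of unity other than $\pm 1$. As $\ell - 1$ is
even and $0 < \ell - 1 < 2n$, this gives $\sum_k z_k^{\ell - 1} = -1$.

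By the splitting principle, the Steenrod operation $\mathcal{P}^1$ multiplies
$c_r(\cE)$ by the sum of the $(\ell-1)$th powers of the Chern roots of $\cE$,
that is, by $-h^{\ell - 1}$. On the other hand, $c_r(\cE) = \pm h^{n-1}$ and
$\mathcal{P}^1(h^{n-1}) = (n-1) h^{n + \ell - 2}$. Hence
$n h^{n + \ell - 2} = 0$. Since $n + \ell - 2 < 2n$, the odd prime $\ell$
divides $n$ as well as $n-2$, a contradiction. Thus $n = j = 3$.
\end{proof}

Now let $s$ be any continuous nesting map. We again go through the cases of
Proposition~\ref{prop.red}.

In case (a), type $\rB$ is settled by Lemma~\ref{lem.quadric}. In type
$\rA_{N-1}$, statement (i) shows that $N \ge 4$ is even and
$J \subset \{2, N-1\}$. If $J$ contained both nodes, then
$\cO^{\oplus N}/\cO(-1)$ would have a filtration with two quotients of rank
$1$. Its Chern polynomial $1 + t + \dots + t^{N-1}$ would then have two linear
factors over $\bbQ$, which is false. So $J$ is a single node. This also
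excludes type $\rC_n$: an isotropic subspace containing $l$ lies in
$l^{\perp}$, so a nesting map of type $(\rC_n, 1, j)$ would give one of type
$(\rA_{2n-1}, 1, \{j, 2n-1\})$.

In case (b), Lemmas~\ref{lem.restrict} and~\ref{lem.quadric} give $n = 4$, and
the type is in the list~\eqref{e.list} by triality.

In case (c) it remains to exclude $J = \{1, n-1\}$. Here $s$ would give
subbundles $\cL \subset \cS' \subset \cS$ of ranks $1$ and $n-1$. The sum of
$\cL$ and the Hermitian complement of $\cS'$ in $\cS$ has rank $2$, and defines
a continuous nesting map of type $(\rD_n, n, 2)$. This contradicts
Proposition~\ref{prop.red}. \qed

\section{Proof of Theorem~\ref{thm.nonred}}

Suppose $G/P \to G/P'$ has a section $\sigma$. A bijective morphism of
varieties that has a section is an isomorphism, so $J \ne \emptyset$. For large
$q$ we have $P \subset \Ker(\Fr_q) \cdot P_{\rm red}$. Hence the endomorphism
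$\Fr_q$ of $X_{I \cup J}$ is the composition of the natural bijection
$X_{I \cup J} \to G/P$ with a morphism $\nu \colon G/P \to X_{I \cup J}$. Then
\[ X_I \lra G/P' \stackrel{\sigma}{\lra} G/P \stackrel{\nu}{\lra}
X_{I \cup J} \]
is a $q$-nesting map, and (a) follows from Theorem~\ref{thm.frob}. Moreover,
$P \subset P(i) \subset P'$, and the bijective morphism $G/P(i) \to G/P'$ has a
section. This gives (b).

From now on assume (a) and (b). We have to show that a section exists if and
only if (c) holds. Let $X_k^{(e)} = G/(\Ker(\xi_e) \cdot P_k)$ be the flag
variety of $G^{(e)}$ at the node $k$. For $e \le e'$ the natural morphism
$X_k^{(e)} \to X_k^{(e')}$ is bijective, and we use it to identify the points
of these varieties. By~\eqref{e.wenzel}, $G/P$ is a closed subvariety of
$\prod_k X_k^{(e_k)}$, with the same points as $X_{I \cup J}$. Since
$G/P' = X_i^{(e_i)}$ is reduced, a section is the same as a family of morphisms
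\[ f_j \colon X_i^{(e_i)} \lra X_j^{(e_j)}, \qquad j \in J, \]
such that $(x, (f_j(x))_{j \in J}) \in X_{I \cup J}$ for every point $x$.

Call $j \in J$ {\em special} if $j = 3$ and $G/P' \simeq \bbP^5$. For the group
$G^{(e_i)}$, the nodes $i$, $j$ define the type $(\rA_5, 1, 3)$ or
$(\rC_3, 1, 3)$ if $j$ is special, and a type in the list~\eqref{e.list}
otherwise.

\smallskip
{\em Necessity of (c).} Suppose $f_j$ exists and $e_j \le e_i$. Following $f_j$
by $X_j^{(e_j)} \to X_j^{(e_i)}$, we obtain an algebraic nesting map $s$ for
$G^{(e_i)}$. By Theorem~\ref{thm.alg}, $j$ is not special. If
$e_i - e_j \ge 1$, then our map to $X_j^{(e_i)}$ factors through a Frobenius
morphism. So $s^* \omega_j$ is divisible by $p$ in the Picard group, contrary
to Lemma~\ref{lem.degree}. If $e_i - e_j = 1/2$, then $G^{(e_i)}$ has type
$\rB_3$ and $G^{(e_j)}$ has type $\rC_3$. Preceding $f_j$ by
$X_i^{(e_j)} \to X_i^{(e_i)}$, we obtain an algebraic nesting map of type
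$(\rC_3, 1, 3)$, contrary to Theorem~\ref{thm.alg}. Hence $e_j = e_i$.

\smallskip
{\em Sufficiency of (c).} We may always increase $e_j$ by composing $f_j$ with
a natural morphism, so it is enough to treat the least value that (c) allows.
If $j$ is not special, take for $f_j$ an algebraic nesting map for $G^{(e_i)}$.
If $j$ is special and $G^{(e_i)}$ has type $\rC_3$, take the composition
\[ X_1^{(e_i)} \lra X_1^{(e_i + 1/2)} \lra X_3^{(e_i + 1/2)}, \]
where the second arrow is a nesting map of type $(\rB_3, 1, 3)$. If $j$ is
special and $\Delta = \rA_5$, take the map $y \mapsto M_y$ of
Example~\ref{ex.tango}, viewed as a morphism
$X_1^{(e_i)} \to X_3^{(e_i + 1)}$. Finally, if $J = \{3, 5\}$, take
$f_5(y) = y^{\perp}$ for the alternating form of that example. This is
compatible with $f_3$, because
$M_y \subset \Fr_2(y)^{\perp} = \Fr_2(y^{\perp})$. \qed

\begin{thebibliography}{99}

\bibitem{bgg} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, {\em Schubert
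cells and cohomology of the spaces $G/P$}, Russian Math. Surveys {\bf 28}
(1973), no. 3, 1--26.

\bibitem{bourbaki} N. Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres
IV--VI}, Hermann, Paris, 1968.

\bibitem{dcr} C. De Concini and Z. Reichstein, {\em Nesting maps of
Grassmannians}, Rend. Mat. Acc. Lincei (9) {\bf 15} (2004), 109--118.

\bibitem{demazure} M. Demazure, {\em D\'esingularisation des vari\'et\'es de
Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974),
53--88.

\bibitem{faenzi} D. Faenzi, {\em A geometric construction of Tango bundle on
$\bbP^5$}, Kodai Math. J. {\bf 27} (2004), 1--6.

\bibitem{fulton} W. Fulton, {\em Intersection theory}, second edition,
Springer-Verlag, Berlin, 1998.

\bibitem{ghs} H. H. Glover, W. D. Homer and R. E. Stong, {\em Splitting the
tangent bundle of projective space}, Indiana Univ. Math. J. {\bf 31} (1982),
161--166.

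\bibitem{maccan1} M. Maccan, {\em Projective homogeneous varieties of Picard
rank one in small characteristic}, arXiv:2303.12391.

\bibitem{maccan2} M. Maccan, {\em Parabolic subgroups in characteristics two
and three}, arXiv:2312.00415.

\bibitem{mos} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde, {\em Nestings of
rational homogeneous varieties}, arXiv:1905.01057.

\bibitem{springer} T. A. Springer, {\em Regular elements of finite reflection
groups}, Invent. Math. {\bf 25} (1974), 159--198.

\bibitem{stong} R. E. Stong, {\em Splitting universal bundles over flag
manifolds}, Proc. Amer. Math. Soc. {\bf 84} (1982), 576--580.

\bibitem{tango} H. Tango, {\em On morphisms from projective space $\bbP^n$ to
the Grassmann variety $\Gr(n,d)$}, J. Math. Kyoto Univ. {\bf 16} (1976),
201--207.

\bibitem{wenzel} C. Wenzel, {\em Classification of all parabolic
subgroup-schemes of a reductive linear algebraic group over an algebraically
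closed field}, Trans. Amer. Math. Soc. {\bf 337} (1993), 211--218.

\end{thebibliography}

\end{document}
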